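\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}{Hypothesis}[section]
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\cX{\mathcal{X}}
\def\cP{\mathcal{P}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\ve{\varepsilon}
\def\loc{\mathrm{loc}}
\DeclareMathOperator{\dv}{div}

\title[Diffusion phenomena for space-time dependent damping]{Diffusion phenomena for wave equations with general space-time dependent damping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{damped wave equation, diffusion phenomenon, geometric control, non-divergence parabolic equation, anomalous exponents}
\subjclass{35B40, 35L05, 35B27, 35K10}

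\begin{document}

\begin{abstract}
We prove the diffusion phenomenon for $u_{tt}+b(t,x)u_t-\Delta u=0$ on $\R^n$, where the bounded damping $b\ge0$ may vanish on large sets and may oscillate in space and time on all scales. The only hypothesis is an observability inequality. It holds for every measurable $b$ bounded away from zero. For uniformly continuous $b$ it is equivalent to geometric control, and also to the uniform diffusion phenomenon itself.

The formal limit $bv_t=\Delta v$ does not in general give the correct profile. We construct a solution $g$ of the adjoint equation whose local averages are positive, and show that the correct equation is $\beta v_t=\Delta v$, where $\beta$ is the quotient of the local averages of $bg-g_t$ and $g$. For all compactly supported data outside one hyperplane we obtain $\|u(t)-v(t)\|=o(\|v(t)\|)$, with two-sided bounds for $\|u(t)\|$.

We also find the extreme decay exponents under the condition $\lambda\le b\le\Lambda$. They are the anomalous exponents of Barenblatt's filtration equation. In particular, the classical rate $t^{-n/4}$ can fail, and for $n\le3$ the $L^2$-norm of a uniformly damped wave can grow like a power of $t$.
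\end{abstract}

\maketitle

\section{Introduction}

A localized solution of $u_{tt}+u_t-\Delta u=0$ on $\R^n$ is asymptotic to a multiple of the heat kernel. The multiple is the conserved mass $\int(u_t+u)\,dx$, and if it is not zero, then $\|u(t)\|_2\asymp t^{-n/4}$. When the damping depends on the position, there is still a conserved mass, and the hyperbolic and parabolic problems can be compared through their resolvents. When it depends on time alone, the Fourier transform is available. When it depends on both variables, all of these tools disappear. Does the wave still diffuse? If so, which parabolic equation does it follow, and how fast does it decay?

We answer these questions for the equation
\begin{equation}\tag{DWE}
Lu:=u_{tt}+b(t,x)u_t-\Delta u=0,\qquad x\in\R^n,\quad n\ge1.
\end{equation}
The damping $b\ge0$ is bounded and may be degenerate. We impose no monotonicity, periodicity or product structure, no limit at infinity, and no condition on $\partial_tb$. The comparison problem is
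\begin{equation}\tag{PE}
\beta(t,x)v_t-\Delta v=0,
\end{equation}
and finding $\beta$ is part of the task. As in Kr\'ol, Latushkin and Tomilov \cite{KLT}, we want $v$ to be the leading term of $u$, that is,
\begin{equation}\label{eq:dp}
\|u(t)-v(t)\|_2=o(\|v(t)\|_2),\qquad t\to\infty.
\end{equation}

\subsection{Literature and related works}
For constant damping, the decay rates go back to Matsumura \cite{Ma}. See Karch \cite{Ka} for the Gaussian profile and Chill and Haraux \cite{CH} for an abstract comparison theorem. Damping $b=b(x)$ was studied in \cite{RTY,Ni,SW}, and asymptotically periodic degenerate damping by Joly and Royer \cite{JR}. Our starting point is \cite[Theorem~1.7]{KLT}. It concerns coefficients $b=b(x)$ of class $C^1$ with bounded gradient that satisfy the geometric control condition of Burq and Joly \cite{BJ}. It compares (DWE) with $bv_t=\Delta v$ and proves that \eqref{eq:dp} holds for suitably chosen data.

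For $b=b(t)$, the diffusion phenomenon was obtained by Yamazaki \cite{Ya} and Wirth \cite{Wi1} under bounds on the derivatives of $b$, and by Wirth \cite{Wi2} for periodic $b$. Ghisi and Gobbino \cite{GG} studied resonances caused by oscillations of a scale invariant $b(t)$. For dampings of product type $a(x)b(t)$, weighted energy estimates were proved in \cite{LNZ1,Wa}. Taylor \cite{Ta} obtained a diffusion phenomenon for a class of equations with space-time dependent coefficients. To our knowledge, all earlier results on coefficients depending on both variables restrict their variation in time. Theorem~\ref{thm:exp} shows that without some such restriction the classical rates are false.

\subsection{Overview of the method}
The proof has three parts. First, the energy identity and a compensated compactness argument in the spirit of Murat and Tartar \cite{Mu} show that every parabolic rescaling limit of (DWE) solves an equation $av_t=\Delta v$. Here $a$ is measurable and lies between two positive constants, even if $b$ vanishes on large sets.

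Second, the Harnack inequality of Krylov and Safonov \cite{KS} shows that the limit equations contract a cone of positive functions. This contraction is stable under small perturbations. Hence (DWE), which has no maximum principle, preserves a cone of almost positive states on all large scales. This produces a conserved mass and its density $g$.

Third, we average $g$ to obtain a parabolic equation with the same rescaling limits as (DWE) and a matching conservation law. The conservation law prevents the errors made on successive scales from accumulating.

Several ideas come from other subjects. Transferring estimates from limit equations by compactness is the method of Avellaneda and Lin \cite{AL}. Proposition~\ref{prop:par} is a whole-space form of exponential separation \cite{HPS}, and its proof follows the pattern of Harris' theorem \cite{HM}. The role of positive adjoint solutions for non-divergence parabolic equations is known from homogenization \cite{PV} and from Escauriaza's kernel bounds \cite{Es}. The formula for $\beta$ is analogous to Gy\"ongy's Markovian projection \cite{Gy}. For $b=b(t)$, the function $g$ is the multiplier used in \cite{LNZ2}.

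\smallskip
\noindent\textbf{Notation.} Solutions are real-valued. We write $\|\cdot\|_2$ for the norm of $L^2(\R^n)$, $B_r=\{|x|<r\}$, $\langle x\rangle=(1+|x|^2)^{1/2}$ and $\Box=\partial_t^2-\Delta$. The relation $A\asymp B$ means $A\lesssim B\lesssim A$. We fix an even function $0\le\rho\in C_c^\infty((-\frac12,\frac12)\times B_1)$ with $\rho(0)>0$ and $\iint\rho=1$, and put $\rho_\ell(t,x)=\ell^{-n-2}\rho(t/\ell^2,x/\ell)$. For convenience, $b$ is defined for all real times.

\subsection{Formulations of the main results: Theorems \ref{thm:g}--\ref{thm:exp}}

\begin{hypothesis}\label{hyp}
The function $b$ is measurable on $\R^{1+n}$ and $0\le b\le\Lambda$. There are $\tau,C_0>0$ such that for every interval $I$ of length $\tau$ and every $w\in L^2(I\times\R^n)$ with $\Box w=0$,
\begin{equation}\label{eq:obs}
\iint_{I\times\R^n}w^2\le C_0\iint_{I\times\R^n}b\,w^2.
\end{equation}
\end{hypothesis}

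This is trivially satisfied if $b\ge\lambda>0$. Degenerate dampings are discussed in Section~\ref{sec:ex}. Our first result constructs the parabolic equation.

\begin{theorem}\label{thm:g}
Assume Hypothesis~\ref{hyp}. There are $g\in L^2_\loc(\R^{1+n})$ and $\ell_0,C>0$ with the following properties.
\begin{itemize}
\item[(i)] $g_{tt}-(bg)_t-\Delta g=0$, and $e^{-\epsilon|x|}g\in L^2(I\times\R^n)$ for all $\epsilon>0$ and all bounded intervals $I$.
\item[(ii)] For every $\ell\ge\ell_0$ the functions $\bar g:=\rho_\ell*g$ and $\bar m:=\rho_\ell*(bg-g_t)$ are positive on $\R^{1+n}$, and
\begin{equation}\label{eq:beta}
\beta:=\bar m/\bar g\quad\text{satisfies}\quad C^{-1}\le\beta\le C.
\end{equation}
\end{itemize}
\end{theorem}

From now on, $g$ is the function constructed in the proof, $\ell\ge\ell_0$ is fixed, and $\beta$ is given by \eqref{eq:beta}. The conserved masses of (DWE) and (PE) are
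\begin{equation}\label{eq:mass}
M(u)=\iint g\,L(\chi u)\,dx\,dt,\qquad \mu(v)=\int\bar m(t,x)v(t,x)\,dx.
\end{equation}
Here $\chi=\chi(t)$ is any smooth function that passes from $0$ to $1$ on a compact interval where $u$ is defined. Thus $M(u)$ is the weak form of $\int\big(gu_t+(bg-g_t)u\big)\,dx$. We also put
\[
V(t)=\int_{|x|<\sqrt t}\bar m(t,x)\,dx.
\]

The next result compares the two equations for all data and all initial times.

\begin{theorem}\label{thm:unif}
Assume Hypothesis~\ref{hyp}. There is a function $\eta$ with $\eta(t)\to0$ as $t\to\infty$ such that the following holds. If $s\in\R$, $u$ solves \emph{(DWE)} with data $(u_0,u_1)\in H^1\times L^2$ at time $s$, and $v$ solves \emph{(PE)} with $v(s)=u_0$, then
\begin{equation}\label{eq:unif}
\|\nabla(u-v)(s+t)\|_2+\|u_t(s+t)\|_2\le\eta(t)\big(\|\nabla u_0\|_2+\|u_1\|_2\big),\qquad t\ge0.
\end{equation}
\end{theorem}

A bound for the difference does not by itself give \eqref{eq:dp}. That relation is the content of our main theorem.

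\begin{theorem}\label{thm:main}
Assume Hypothesis~\ref{hyp}. The functional $M$ is not identically zero on compactly supported data in $H^1\times L^2$. Let $u$ solve \emph{(DWE)} with such data at $t=0$. Let $v$ be any solution of \emph{(PE)} with compactly supported $v(0)\in H^1$ and $\mu(v)=M(u)$. Then, as $t\to\infty$,
\begin{equation}\label{eq:main}
\|(u-v)(t)\|_2+\sqrt t\,\|\nabla(u-v)(t)\|_2+\sqrt t\,\|u_t(t)\|_2=o\big(t^{n/4}/V(t)\big).
\end{equation}
Moreover, the following assertions hold.
\begin{itemize}
\item[(i)] If $M(u)\ne0$, then $\|u(t)\|_2\asymp\|v(t)\|_2\asymp|M(u)|\,t^{n/4}/V(t)$ for large $t$, and the diffusion phenomenon \eqref{eq:dp} occurs.
\item[(ii)] If $M(u)=0$, then $\|u(t)\|_2=O(t^{n/4-\gamma}/V(t))$, where $\gamma>0$ does not depend on $u$.
\end{itemize}
\end{theorem}

To describe the possible growth of $V$, let $0<\lambda<\Lambda$ and consider Barenblatt's equations
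\begin{equation}\label{eq:bar}
v_t=\max(\Delta v/\lambda,\Delta v/\Lambda),\qquad v_t=\min(\Delta v/\lambda,\Delta v/\Lambda).
\end{equation}
By Kamin, Peletier and V\'azquez \cite{KPV}, they have classical solutions $t^{-\alpha_-}\Phi_-(x/\sqrt t)$ and $t^{-\alpha_+}\Phi_+(x/\sqrt t)$, respectively. The profiles $\Phi_\pm$ are positive and radial, and they decay, with their gradients, at a Gaussian rate. The exponents depend only on $n$ and $\Lambda/\lambda$, and $0<\alpha_-<n/2<\alpha_+$.

\begin{theorem}\label{thm:exp}
\emph{(i)} If $b$ is measurable and $\lambda\le b\le\Lambda$, then for every $\epsilon>0$,
\[
t^{\alpha_--\epsilon}\lesssim V(t)\lesssim t^{\alpha_++\epsilon},\qquad t\ge1.
\]

\emph{(ii)} Both exponents are attained. There are dampings $b_\pm$ with values in $\{\lambda,\Lambda\}$ such that $\|u(t)\|_2=t^{n/4-\alpha_\pm+o(1)}$ for all compactly supported data with $M(u)\ne0$.

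\emph{(iii)} If $n\le3$ and $\Lambda/\lambda$ is large, then there are $c>0$ and a smooth damping with $\lambda\le b\le\Lambda$ and $|\partial_tb|\lesssim(1+|t|)^{-1}$ such that $\|u(t)\|_2\gtrsim t^c$ for these data and large $t$.
\end{theorem}

We do not obtain rates in \eqref{eq:unif} and \eqref{eq:main}, and we do not know whether $\epsilon$ can be removed from Theorem~\ref{thm:exp}(i).

\section{Admissible damping coefficients and examples}\label{sec:ex}

The proofs of the two propositions below are postponed to Section~\ref{sec:last}. We use the space-time form of the averaged geometric control condition, cf.\ \cite{BJ,LLTT}: for some $\tau>0$,
\begin{equation}\tag{AGCC}
\inf_{s\in\R,\ x\in\R^n,\ |\zeta|=1}\ \int_0^\tau b(s+t,x+t\zeta)\,dt>0.
\end{equation}

\begin{proposition}\label{prop:gcc}
For a bounded, uniformly continuous $b\ge0$ on $\R^{1+n}$, the following are equivalent:
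\begin{itemize}
\item[(a)] $b$ satisfies \emph{(AGCC)};
\item[(b)] $b$ satisfies Hypothesis~\ref{hyp};
\item[(c)] the conclusion of Theorem~\ref{thm:unif} holds for some $\beta$ lying between positive constants.
\end{itemize}
\end{proposition}

Thus our results apply to all dampings in \cite[Theorem~1.7(i)]{KLT}. Whether geometric control suffices for a merely measurable degenerate $b(x)$ is a question of Burq, G\'erard and Joly \cite{BG,BJ}; see also \cite{JS}. We do not address it.

\begin{proposition}\label{prop:ex}
In the following two cases $V(t)\asymp t^{n/2}$, and $g$ is explicit up to a positive factor.
\begin{itemize}
\item[(i)] Let $b=b(x)$ be bounded, and either bounded away from zero or uniformly continuous with \emph{(AGCC)}. Then $g=1$ and $\beta=\rho_\ell*b$.
\item[(ii)] Let $b=b(t)$ and $0<\lambda\le b\le\Lambda$. Then $g(t)=\int_t^\infty\exp(-\int_t^rb)\,dr$ and $\beta=1/\bar g$.
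\end{itemize}
\end{proposition}

\begin{remark}
One cannot in general take $\beta=b$. Let $b$ in (ii) be periodic and not constant. Since $g'=bg-1$, the means over a period satisfy $\langle g\rangle=\langle bg^2\rangle$. The Cauchy--Schwarz inequality then gives $\langle g\rangle<\langle1/b\rangle$. So (DWE) and $bv_t=\Delta v$ lead to Gaussians with different variances.\hfill$\Diamond$
\end{remark}

\begin{remark}
Since $b$ may depend on the solution, the results also cover nonlinear damping. Let $u$ be a finite-energy solution of $u_{tt}+G(t,x,u,\nabla u,u_t)=\Delta u$ with compactly supported data, where $G$ lies between $\lambda u_t$ and $\Lambda u_t$. Then $\|u(t)\|_2\lesssim t^{n/4-\alpha_-+\epsilon}$ for $t\ge1$.\hfill$\Diamond$
\end{remark}

\section{Large-scale limits of (DWE)}

Hypothesis~\ref{hyp} is assumed in Sections 3--5.

\subsection{Rescaling and auxiliary lemmas}
Let $\omega(x)=e^{\langle x\rangle}$, and let $L^2_\omega$ have the norm $\|f\|_\omega=\|\omega f\|_2$. Let $X$ be the space with the norm $(\|f\|_\omega^2+\|\nabla f\|_\omega^2)^{1/2}$, and put $\cX=X\times L^2_\omega$. We identify $f\in X$ with $(f,0)\in\cX$ and write $\|\cdot\|$ for the norms of both spaces.

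Given a base point $z=(s,y)\in\R^{1+n}$ and $R\ge1$, put
\[
u^R(t,x)=u(s+R^2t,y+Rx),\qquad [u]_R=\big(u^R(1),R^{-1}\partial_tu^R(1)\big).
\]
For a solution $v$ of (PE) we put $[v]_R=(v^R(1),0)$. All constants below are independent of $z$. With $\ve=1/R$ and $a=b^R$, the rescaled equation with a source is
\begin{equation}\label{eq:resc}
L_\ve u:=\ve^2u_{tt}+au_t-\Delta u=f.
\end{equation}
We call such a pair $(\ve,a)$ \emph{hyperbolic}. We also allow \emph{parabolic} pairs, for which $\ve=0$ and $a$ is measurable and lies between two fixed positive constants. In that case a solution on an interval $J$ is a function $u\in C(J;X)$ with $u_t,\Delta u\in L^2(J;L^2_\omega)$. In both cases, $w=u_t$ satisfies the energy identity
\begin{equation}\label{eq:id}
\tfrac12\partial_t\big(\ve^2w^2+|\nabla u|^2\big)+aw^2=fw+\dv(w\nabla u).
\end{equation}

\begin{lemma}\label{lem:loc}
Let $(\ve,a)$ be hyperbolic, let $u$ solve \eqref{eq:resc} on an interval $J$ with $|J|\ge\tau\ve^2$, and let $w=u_t$. For smooth $\psi$ put $\tilde\psi=|\psi_t|+|\psi_{tt}|+|\nabla\psi|+|\Delta\psi|$. If $\psi w\in L^2$ and $f^\circ\in C_c^\infty(\R^{1+n})$, then, with norms in $L^2=L^2(J\times\R^n)$,
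\[
\|\psi w\|_{L^2}\lesssim\|\psi\sqrt a\,w\|_{L^2}+\|\psi(f-f^\circ)\|_{L^2}
+\ve\big\|\tilde\psi(|w|+|f|)+|\partial_t(\psi f^\circ)|\big\|_{L^2}.
\]
\end{lemma}

\begin{proof}
In the original variables, suppose that $q\in L^2(I\times\R^n)$, where $I=[t_0,t_0+\tau]$, and that $\Box q=h_0+\partial_th_1+\dv h_2$. With $D=\sqrt{-\Delta}$, the function
\[
q_1(t)=\int_{t_0}^t\Big(\frac{\sin((t-r)D)}{D}(h_0+\dv h_2)(r)+\cos((t-r)D)h_1(r)\Big)dr
\]
solves the same equation, and $\|q_1\|_{L^2}\lesssim\sum\|h_i\|_{L^2}$. Applying \eqref{eq:obs} to $q-q_1$ gives
\[
\|q\|_{L^2}\lesssim\|\sqrt b\,q\|_{L^2}+\textstyle\sum\|h_i\|_{L^2}.
\]
Every longer interval is covered by such intervals $I$ with overlap at most two. After rescaling, the inequality therefore holds on $J$ whenever $\Box_\ve q=h_0+\ve^2\partial_th_1+\ve\dv h_2$, where $\Box_\ve=\ve^4\partial_t^2-\ve^2\Delta$. Now $\Box_\ve w=\ve^2\partial_t(f-aw)$, so
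\begin{align*}
\Box_\ve(\psi w)={}&\ve^2\partial_t\big(\psi(f-f^\circ-aw)+2\ve^2\psi_tw\big)-2\ve^2\dv(w\nabla\psi)\\
&+\ve^2\partial_t(\psi f^\circ)-\ve^2\psi_t(f-aw)-w\,\Box_\ve\psi.
\end{align*}
The lemma follows.
\end{proof}

\begin{lemma}\label{lem:en}
Let $(\ve,a)$ be parabolic, or hyperbolic with $\ve$ sufficiently small. Then solutions of \eqref{eq:resc} on $J=[t_0,t_0+T]$ satisfy
\[
\sup_{t\in J}\|(u,\ve u_t)(t)\|^2+\int_J\|u_t\|_\omega^2\,dt\le C_T\Big(\|(u,\ve u_t)(t_0)\|^2+\int_J\|f\|_\omega^2\,dt\Big).
\]
The same is true with $\omega$ replaced by $1$ or by $\omega^{-1}$.
\end{lemma}

\begin{proof}
In the hyperbolic case we may assume, by density, that the data and $f$ have compact support. Put $E=\|\ve w\|_\omega^2+\|\nabla u\|_\omega^2$. By \eqref{eq:id},
\[
\tfrac12E'+\|\sqrt a\,w\|_\omega^2\le(\|f\|_\omega+2E^{1/2})\|w\|_\omega.
\]
Since $\|w\|_\omega\le E^{1/2}/\ve$, this bounds $E$ and $\int\|w\|^2_\omega$ for $t-t_0\le\tau\ve^2$. For later $t$ and small $\ve$, Lemma~\ref{lem:loc} with $\psi=\omega$ and $f^\circ=0$ gives
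\[
\int_{t_0}^t\|w\|_\omega^2\lesssim\int_{t_0}^t\big(\|\sqrt a\,w\|_\omega^2+\|f\|_\omega^2\big).
\]
In the parabolic case this is trivial. Hence
\[
E(t)+c\int_{t_0}^t\|w\|_\omega^2\le E(t_0)+C\int_{t_0}^t(\|f\|_\omega^2+E).
\]
We conclude by Gronwall's lemma and $u(t)=u(t_0)+\int_{t_0}^tw$. Only the bound $|\nabla\omega|+|\Delta\omega|\lesssim\omega$ was used.
\end{proof}

By Lemma~\ref{lem:en} and the method of continuity, the parabolic problem is uniquely solvable for data in $X$ and sources in $L^2(J;L^2_\omega)$. Suppose that $a_j\to a$ almost everywhere, with the same bounds, and that $v_j,v$ have the same data and source. Then $a_j\partial_t(v_j-v)-\Delta(v_j-v)=(a-a_j)v_t\to0$, so
\begin{equation}\label{eq:approx}
v_j\to v\quad\text{in }C(J;X).
\end{equation}
Thus the comparison principle, and all estimates that depend only on the bounds for $a$, extend from smooth to measurable coefficients.

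\subsection{The compactness result}

\begin{proposition}\label{prop:comp}
Let $J=[t_0,t_1]$ and $f\in L^2(J;L^2_\omega)$. Let $u_j$ solve \eqref{eq:resc} for pairs $(\ve_j,a_j)$ that are all parabolic, or all hyperbolic with $\ve_j\to0$. Suppose that $(u_j,\ve_j\partial_tu_j)(t_0)$ is bounded in $\cX$. Then along a subsequence the following assertions hold.
\begin{itemize}
\item[(i)] There is $v\in C(J;X)$ with $v_t,\Delta v\in L^2(J;L^2_\omega)$ such that $u_j\to v$ in $C(J;L^2)$, $\nabla u_j\to\nabla v$ in $L^2(J;L^2)$, and $(u_j,\ve_j\partial_tu_j)(t)\to(v(t),0)$ in $H^1\times L^2$ for every $t>t_0$. These convergences also hold with the weight $e^{|x|/2}$.
\item[(ii)] In the hyperbolic case, $av_t-\Delta v=f$ for a measurable $a$ with $\kappa\le a\le\Lambda$. Here $\kappa>0$ depends only on the constants in Hypothesis~\ref{hyp}, and one can take $\kappa=\lambda$ if $b\ge\lambda$. For two sequences with the same pairs $(\ve_j,a_j)$, one can use the same $a$.
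\item[(iii)] If $a_j\to a_*$ almost everywhere, then $a_*v_t-\Delta v=f$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Put $w_j=\partial_tu_j$. By the bounds in Lemma~\ref{lem:en}, it suffices to prove convergence locally in $x$. By the same bounds and the Arzel\`a--Ascoli theorem, we may assume that $u_j\to v$ in $C(J;L^2_\loc)$, and that $w_j\rightharpoonup v_t$ and $a_jw_j\rightharpoonup\sigma$ in $L^2(J;L_\omega^2)$. Then
\begin{equation}\label{eq:sigma}
\sigma=\Delta v+f.
\end{equation}
Hence $\omega v\in L^2(J;H^2)\cap H^1(J;L^2)$, and so $v\in C(J;X)$.

Multiply \eqref{eq:resc} by $\phi u_j$, where $\phi$ is a test function on the open slab. This gives
\[
\iint\phi|\nabla u_j|^2=\iint\Big(\ve_j^2(\phi w_j^2+\phi_tw_ju_j)+(f-a_jw_j)\phi u_j-u_j\nabla u_j\cdot\nabla\phi\Big).
\]
By \eqref{eq:sigma}, the right-hand side tends to $\iint\phi|\nabla v|^2$. So $\nabla u_j\to\nabla v$ in $L^2(J;L^2_\loc)$. Also $\ve_jw_j\to0$ in $L^2(J;L^2)$.

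For $0\le\zeta\in C_c^\infty(\R^n)$ put $E_j(t)=\int\zeta(\ve_j^2w_j^2+|\nabla u_j|^2)\,dx$. By \eqref{eq:id},
\[
E_j(t)\le E_j(t')+C(t-t')^{1/2}+C\|f\|_{L^2((t',t);L^2)},\qquad t'<t.
\]
Average over $t'\in(t-h,t)$, let $j\to\infty$, and then let $h\to0$. We get $\limsup E_j(t)\le\int\zeta|\nabla v(t)|^2$. Since $\nabla u_j(t)\rightharpoonup\nabla v(t)$, this proves (i).

(ii) By (i) we may pass to the limit in \eqref{eq:id}. In the sense of distributions,
\[
a_jw_j^2\to fv_t+\dv(v_t\nabla v)-\tfrac12\partial_t|\nabla v|^2=v_t\sigma.
\]
Let $\psi$ be a test function. From $(a_jw_j)^2\le\Lambda a_jw_j^2$ and weak lower semicontinuity we obtain $\iint\psi^2\sigma^2\le\Lambda\iint\psi^2v_t\sigma$. In Lemma~\ref{lem:loc}, let $j\to\infty$ and then $f^\circ\to f$. This gives $\kappa\iint\psi^2v_t^2\le\iint\psi^2v_t\sigma$. If $b\ge\lambda$, the last inequality holds directly with $\kappa=\lambda$. Thus
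\[
\sigma^2\le\Lambda v_t\sigma,\qquad \kappa v_t^2\le v_t\sigma\qquad\text{almost everywhere}.
\]
This means that $\sigma=av_t$ with $\kappa\le a\le\Lambda$.

Let $v',\sigma'$ come from a second sequence. By linearity, almost everywhere we have $|\sigma+q\sigma'|\le\Lambda|v_t+qv_t'|$ for all rational $q$, and hence for all real $q$. Taking $q=-v_t/v_t'$ shows that $\sigma/v_t=\sigma'/v'_t$ wherever both quotients are defined.

(iii) In this case $\sigma=a_*v_t$.
\end{proof}

For $\kappa\le a\le\Lambda$ and $k\ge1$, define $S_k=S_k^a$ on $\cX$ by
\[
S_k(f,f')=v(4^k,2^k\,\cdot\,),\qquad\text{where}\quad av_t=\Delta v,\quad v(1)=f.
\]

\begin{corollary}\label{cor:close}
Let $k\ge1$ and $\eta>0$, and let $R$ be large in terms of $k$ and $\eta$. For any two solutions of \emph{(DWE)} with $[u]_R\in\cX$ there is $a$, with $\kappa\le a\le\Lambda$, such that both satisfy
\[
\big\|[u]_{2^kR}-S_k^a[u]_R\big\|+\sup_{1\le t\le4^k}\|u^R(t)-v(t)\|_2\le\eta\,\|[u]_R\|.
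\]
Here $av_t=\Delta v$ and $v(1)=u^R(1)$. If the base point is fixed and $b^R\to a_*\ge\kappa$ almost everywhere on $\{t>1\}$, one can take $a=a_*$.
\end{corollary}

\begin{proof}
Otherwise there are normalized counterexamples with $R_j\to\infty$. Take $a$ from Proposition~\ref{prop:comp}. Apply the same proposition to the solutions of $av_t=\Delta v$ with the data $u_j^{R_j}(1)$. By uniqueness they have the same limits as the waves, which is a contradiction.
\end{proof}

\section{Invariant cones for the parabolic and hyperbolic equations}

\subsection{The parabolic equation}
We use two results of the Krylov--Safonov theory for $av_t=\Delta v$ with $\kappa\le a\le\Lambda$; see \cite{KS} and \cite[Chapter VII]{Li}. Their constants do not depend on $a$.
\begin{itemize}
\item \emph{Local boundedness}: $|v(t,x)|\le C\|v\|_{L^2((t-1,t)\times(x+B_1))}$.
\item \emph{Harnack's inequality}: if $v\ge0$ is a solution for $t>t_0$, and $t_0<t'<t''$, then $\sup_{B_r}v(t')\le C\inf_{B_r}v(t'')$. The constant is locally uniform in $r,t_0,t',t''$.
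\end{itemize}
For $A>0$ let
\[
\cP=\cP_A=\Big\{p\in X\setminus\{0\}:\ p\ge0,\ \|p\|\le A\int_{B_1}p\Big\}.
\]
If $p(t)$ is the solution with $p(1)\in\cP$ and $\|p(1)\|=1$, then
\begin{equation}\label{eq:low}
\int_{B_1}p(t)\ge c(A,T)>0,\qquad 1\le t\le T.
\end{equation}
For $t$ close to $1$ this follows from $\|p(t)-p(1)\|_\omega\le C(t-1)^{1/2}$, and for later $t$ from Harnack's inequality. In the same way, every non-zero, non-negative initial value gives a solution that is positive at all later times.

\begin{proposition}\label{prop:par}
For every sufficiently large $A$ there are $k_0$, $C_*\ge1$ and $\vartheta\in(0,1)$, independent of $a$, with the following property. If $k\ge k_0$, $p\in\cP$, $\|p\|=1$ and $F\in\cX$, then $S_kp\in\cP$, and there is $\theta\in\R$ such that
\[
|\theta|\le C_*\|F\|,\qquad \|S_kF-\theta S_kp\|\le C_*\vartheta^k\|F\|\,\|S_kp\|.
\]
\end{proposition}

\begin{proof}
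By \eqref{eq:approx} we may assume that $a$ is smooth. Put $t_k=4^k$ and $e_k(x)=e^{-|x|/2^k}$, so that $e_k=e_{k+1}^2$.

\emph{Step 1: pointwise bounds.} Local boundedness and Lemma~\ref{lem:en} give $|v(t_1)|\le C\|v(1)\|e_1$ for every solution $v$. Next, if $|v(t_k)|\le e_k$, then
\begin{equation}\label{eq:barrier}
|v(t)|\le C_1e_k\quad(t_k\le t\le t_{k+1}),\qquad \|v(t_{k+1},2^{k+1}\cdot)\|\le C.
\end{equation}
The first bound follows by comparison with $\exp\big(-2^{-k}\zeta\cdot x+(t-t_k)/(\kappa t_k)\big)$, $|\zeta|=1$.

For the second, rescale by $2^{k+1}$. Then $|v|\le C_1e^{-2|x|}$, so $\|v\|_\omega\le C$ for $\frac14\le t\le1$. The function $E=\|\nabla v\|_\omega^2$ satisfies $E'+c\|\Delta v\|_\omega^2\le CE$ by \eqref{eq:id}. Integration by parts gives $E\le C(1+\|\Delta v\|_\omega)$. Hence $E'\le C-cE^2$, and $E(1)\le C$ whatever the value of $E(\frac14)$.

\emph{Step 2: the positive solution.} Let $p(t)$ be the solution with initial value $p$. Put $H_k=\sup p(t_k)/e_k$ and $\pi_k=p(2t_k,0)$. By Harnack's inequality, $\pi_{k+1}\ge c_1\pi_k$, and for every $r>0$,
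\begin{equation}\label{eq:har}
c(r)\pi_k\le p(t_{k+1},x)\le C(r)\pi_{k+1},\qquad |x|\le r2^{k+1}.
\end{equation}
Fix $r_1$ with $C_1e^{-r_1}\le c_1/2$. Use \eqref{eq:har} for $|x|\le r_12^{k+1}$ and \eqref{eq:barrier} for the other $x$. This gives
\[
H_{k+1}/\pi_{k+1}\le\max\big(\tfrac12H_k/\pi_k,\ C_2\big),
\]
where $C_2$ does not depend on $A$. We have $H_1\le C$, and $\pi_1\ge c(A)$ by \eqref{eq:low} and Harnack's inequality. So $H_k\le C(A)\pi_k$ for all $k\ge1$, and $H_k\le C_2\pi_k$ for $k\ge k(A)$.

By \eqref{eq:barrier} and \eqref{eq:har}, $\|S_{k+1}p\|\le CH_k$ and $\int_{B_1}S_{k+1}p\ge c\pi_k$, with constants independent of $A$. Therefore $S_{k+1}p\in\cP_A$ if $A$ is large and $k\ge k(A)$. From now on constants may depend on $A$. We have shown that
\begin{equation}\label{eq:p}
\|S_{k+1}p\|\asymp\pi_k,\qquad p(t_k)\le C\pi_ke_k,\qquad p(t_{k+1})\le C_3\pi_ke_{k+1}^2.
\end{equation}

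\emph{Step 3: contraction.} Let $v$ be a solution with $\|v(1)\|\le1$. We construct numbers $\theta_k^-\le\theta_k^+$ and $\xi_k\ge0$ such that
\begin{equation}\label{eq:sand}
\theta_k^-p-\xi_k\pi_ke_k\le v\le\theta_k^+p+\xi_k\pi_ke_k\qquad\text{at }t=t_k.
\end{equation}
By Step 1 we can start with $\theta_1^\pm=0$ and $\xi_1=C$.

Assume \eqref{eq:sand}, put $d_k=\theta_k^+-\theta_k^-$, and let $q$ be the bounded solution with $q(t_k)=\xi_k\pi_ke_k$. By \eqref{eq:barrier}, \eqref{eq:har} and the choice of $r_1$,
\begin{equation}\label{eq:q}
q\le C_4\xi_kp+\tfrac12\xi_k\pi_{k+1}e_{k+1}\qquad\text{at }t=t_{k+1},
\end{equation}
where $C_4=C_1/c(r_1)$. The solutions $W^+=\theta_k^+p+q-v$ and $W^-=v+q-\theta_k^-p$ are non-negative for $t\ge t_k$, and $W^++W^-\ge d_kp$. So one of them, say $W^+$, is at least $d_k\pi_k/2$ at $(2t_k,0)$. By Harnack's inequality, $W^+(t_{k+1},x)\ge c(r)d_k\pi_k/2$ for $|x|\le r2^{k+1}$. With $\nu=\min(\frac12,c(r)/(2C_3))$, it follows from \eqref{eq:p} that
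\begin{equation}\label{eq:W}
W^+\ge\nu d_k\big(p-C_3e^{-r}\pi_ke_{k+1}\big)\qquad\text{at }t=t_{k+1}.
\end{equation}
This holds on all of $\R^n$, because the right-hand side is non-positive for $|x|>r2^{k+1}$.

Now $\theta_k^-p-q\le v=\theta^+_kp+q-W^+$. Hence \eqref{eq:q} and \eqref{eq:W} give \eqref{eq:sand} for $k+1$, with
\begin{gather*}
\theta_{k+1}^+=\theta_k^+-\nu d_k+C_4\xi_k,\qquad \theta_{k+1}^-=\theta_k^--C_4\xi_k,\\
\xi_{k+1}=\tfrac12\xi_k+\nu C_3c_1^{-1}e^{-r}d_k.
\end{gather*}
The case of $W^-$ is symmetric. Choose $r$ so that $8C_3C_4c_1^{-1}e^{-r}\le\frac12$. Then $D_k=d_k+8C_4\xi_k$ satisfies $D_{k+1}\le(1-\nu/2)D_k$, and $|\theta^\pm_{k+1}-\theta_k^\pm|\le D_k$. Thus $|\theta_k^-|\le C$, and $|v-\theta_k^-p|\le CD_k\pi_ke_k$ at time $t_k$. Finally, \eqref{eq:barrier} and \eqref{eq:p} give $\|S_{k+1}(v(1)-\theta_k^-p)\|\le CD_k\|S_{k+1}p\|$.
\end{proof}

We now fix $A$. Let $v$ solve
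\begin{equation}\label{eq:bump}
av_t-\Delta v=\rho\quad\text{or}\quad av_t-\Delta v=a\rho,\qquad v(-1)=0.
\end{equation}
Since $|a\partial_t(\rho^3)-\Delta(\rho^3)|\le C\rho$, comparison gives $v\ge c\rho^3$. By comparison again, \eqref{eq:low} and Lemma~\ref{lem:en}, we have $\int_{B_1}v(4,2x)\,dx\ge c$ and $\|v(4,2\,\cdot)\|\le C$, uniformly in $a$. We take $A$ so large that $\cP$ contains all these functions $v(4,2\,\cdot)$, and also two fixed functions $p_1,p_2\in C_c^\infty(\R^n)$ with $p_1\le\mathbf 1_{B_1}\le p_2$.

\subsection{The hyperbolic equation}
For $\delta>0$ let
\[
\cC=\{F\in\cX:\ \|F-p\|\le\delta\|p\|\text{ for some }p\in\cP\}.
\]

\begin{proposition}\label{prop:cone}
There are $K=2^k$, $\delta>0$ and $R_0$ with the following property. Let $R\ge R_0$, and let $u_*,u$ solve \emph{(DWE)} for $t\ge s+R^2$, with $[u_*]_R\in\cC$ and $[u]_R\in\cX$. Put $Q=\|[u]_R\|/\|[u_*]_R\|$. Then:
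\begin{itemize}
\item[(i)] $[u_*]_{KR}\in\cC$ and $\|[u_*]_{KR}\|\asymp\|[u_*]_R\|$.
\item[(ii)] For $1\le t\le K^2$ we have $\|u_*^R(t)\|_2\asymp\|[u_*]_R\|$, and the negative part of $u_*^R(t)$ has $L^2$-norm at most $\frac19\|u_*^R(t)\|_2$.
\item[(iii)] There is $\theta$ with $|\theta|\lesssim Q$ and $\|[u-\theta u_*]_{KR}\|\le\frac12Q\,\|[u_*]_{KR}\|$.
\end{itemize}
\end{proposition}

\begin{proof}
Fix $k\ge k_0$ with $C_*\vartheta^k\le\frac1{20}$, and let $C_*\delta\le\frac1{10}$. By homogeneity, assume that $\|[u]_R\|=1$ and $[u_*]_R=p+F$, where $p\in\cP$, $\|p\|=1$ and $\|F\|\le\delta$. Take $a$ from Corollary~\ref{cor:close}. By \eqref{eq:low} and Lemma~\ref{lem:en}, $\|S_kp\|\asymp1$. If $\eta$ is small in terms of $k$ and $\delta$, Proposition~\ref{prop:par} gives
\begin{alignat*}{3}
[u_*]_{KR}&=(1+\theta_1)S_kp+G_1,&\qquad|\theta_1|&\le\tfrac1{10},&\qquad\|G_1\|&\le\tfrac\delta{10}\|S_kp\|,\\
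[u]_{KR}&=\theta_2S_kp+G_2,&|\theta_2|&\le C_*,&\|G_2\|&\le\tfrac1{10}\|S_kp\|.
\end{alignat*}
This proves (i). With $\theta=\theta_2/(1+\theta_1)$ we get $\|G_2-\theta G_1\|\le\frac15\|S_kp\|\le\frac14\|[u_*]_{KR}\|$. This proves (iii), because $Q\ge\frac12$. Finally, $\|u_*^R(t)-p(t)\|_2\le C_K(\delta+\eta)$. By \eqref{eq:low}, this is at most $\frac1{10}\|p(t)\|_2$ for small $\delta$ and $\eta$, which proves (ii).
\end{proof}

\section{Proofs of the main results}

\subsection{The conserved mass; proof of Theorem \ref{thm:g}}
We consider solutions of (DWE) that are defined for large $t$ and have finite energy with some exponential weight. At every base point they satisfy $[u]_R\in\cX$ for large $R$. We call $u_*$ \emph{positive at $(z,R)$} if it is as in Proposition~\ref{prop:cone} for the base point $z$.

Iterate Proposition~\ref{prop:cone}(iii), subtracting a multiple of $u_*$ at each step. The $j$-th multiple is $O(2^{-j}Q)$, so the sum $\theta$ of these multiples satisfies
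\begin{equation}\label{eq:iter}
|\theta|\lesssim Q,\qquad \|[u-\theta u_*]_{K^jR}\|\lesssim2^{-j}Q\,\|[u_*]_{K^jR}\|,\quad j\ge0.
\end{equation}
By Proposition~\ref{prop:cone}(ii) and Lemma~\ref{lem:en}, it follows that $\|u(t)-\theta u_*(t)\|_2=o(\|u_*(t)\|_2)$ as $t\to\infty$.

Let $U$ be the solution with $[U]_{R_0}=p_1$ at the base point $0$. It exists for all real $t$ and has compact support in $x$. We define a linear functional $M$ by
\[
\|u(t)-M(u)U(t)\|_2=o(\|U(t)\|_2),
\]
so that $M(U)=1$. Let $u_*$ be positive at some $(z,R)$. Then $\|U(t)\|_2\lesssim\|u_*(t)\|_2$ for large $t$, so $M(u_*)\ne0$. Both solutions have small negative parts, so $M(u_*)>0$. Moreover, $\theta=M(u)/M(u_*)$ in \eqref{eq:iter}. Consequently,
\begin{equation}\label{eq:Mcomp}
|M(u)|\lesssim M(u_*)\,\|[u]_R\|\big/\|[u_*]_R\|.
\end{equation}

For each base point $z$, let $U_z$ be the solution with $M(U_z)=1$ for which $[U_z]_{R_0}$ is a multiple of $p_1$. Put $N(R)=\|[U_z]_R\|$. Lemma~\ref{lem:en} lets us pass from the scales $K^jR_0$ to all scales. We obtain $\gamma>0$ such that, for $R_0\le R\le R'$,
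\begin{gather}
N(2R)\asymp N(R),\qquad\|U_z(s+R^2)\|_2\asymp R^{n/2}N(R),\qquad |M(u)|\lesssim\frac{\|[u]_R\|}{N(R)},\label{eq:N}\\
\frac{\|[u-M(u)U_z]_{R'}\|}{N(R')}\lesssim\Big(\frac R{R'}\Big)^{2\gamma}\frac{\|[u]_R\|}{N(R)}.\label{eq:sep}
\end{gather}

For compactly supported $f\in L^2(\R^{1+n})$, let $u_f$ be the solution of $Lu=f$ that vanishes for large negative $t$. By \eqref{eq:N}, Lemma~\ref{lem:en} and the Riesz theorem, there is $g\in L^2_\loc$ with
\begin{equation}\label{eq:g}
M(u_f)=\iint gf.
\end{equation}
Put $g_R=R^nN(R)g^R$. In rescaled variables, \eqref{eq:g} says that $N(R)M(u)=\iint g_R\,L_\ve u^R$ for $u=u_f$. So the same estimates bound $g_R/\omega$ in $L^2((-1,1)\times\R^n)$. Applying this at the scale $TR$, we find
\begin{equation}\label{eq:gb}
\big\|e^{-\langle x/T\rangle}g_R\big\|_{L^2((-T^2,T^2)\times\R^n)}\le C_T,\qquad T\ge1,\ R\ge R_0.
\end{equation}
In particular, \eqref{eq:g} extends to sources with exponential decay in $x$. Taking $f=L(\chi u)$ shows that $M$ is given by \eqref{eq:mass}. Taking $f=L\phi$ with $\phi\in C_c^\infty$ gives $\iint gL\phi=0$. This proves (i).

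To prove (ii), rescale around $z$ with $R=\ell$. Let $u_1$ and $u_2$ be the solutions that vanish for large negative times and whose rescaled sources are $\rho$ and $b^\ell\rho+\ve^2\rho_t$. By \eqref{eq:g},
\[
M(u_1)=\ell^n\bar g(z),\qquad M(u_2)=\ell^n\bar m(z).
\]
With $\Psi(t)=\int_{-1}^t\rho$ we have $L_\ve(u_2^\ell-\Psi)=\Delta\Psi$. So Proposition~\ref{prop:comp} applies to $u_1^\ell$ and $u_2^\ell-\Psi$ along any sequences $\ell_j\to\infty$ and $z_j$. The limits of $u_1^\ell$ and $u_2^\ell$ solve the two problems \eqref{eq:bump}. By the choice of $A$, for all large $\ell$ and all $z$, both $u_i$ are positive at $(z,2\ell)$ and $\|[u_i]_{2\ell}\|\asymp1$. Hence $M(u_i)>0$, and $M(u_1)\asymp M(u_2)$ by \eqref{eq:Mcomp}.\qed

\smallskip
Note that $\bar m_t+\Delta\bar g=0$. By (i), the functions $\bar g,\bar m$ and their derivatives grow subexponentially in $x$. So for exponentially decaying solutions of (PE),
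\[
\frac d{dt}\int\bar mv\,dx=\int(\bar g\Delta v-v\Delta\bar g)\,dx=0,
\]
and $\mu(v)$ is conserved.

\subsection{Comparison of (DWE) and (PE) on one scale}

\begin{proposition}\label{prop:cons}
Fix $k\ge1$. Let $u$ and $v$ solve \emph{(DWE)} and \emph{(PE)} for $t\ge s+R^2$, with $[u]_R\in\cX$ and $v^R(1)=u^R(1)$. Then
\[
\big\|[u]_{2^kR}-[v]_{2^kR}\big\|+N(R)\,|M(u)-\mu(v)|\le o(1)\,\|[u]_R\|,\qquad R\to\infty,
\]
uniformly in the solutions and in the base point.
\end{proposition}

\begin{proof}
Take sequences of base points, of scales $R_j=1/\ve_j\to\infty$, and of solutions with $\|[u]_{R_j}\|=1$. It suffices to show that the left-hand side tends to zero along a subsequence. Write $u_j,v_j,a_j$ for the rescalings of $u,v,b$. Write $g_j,\bar g_j,\bar m_j$ for the rescalings of $g,\bar g,\bar m$, multiplied by $R_j^nN(R_j)$. Let $T=4^k$.

By Proposition~\ref{prop:comp}(i), we may assume that $u_j\to u_\infty$ and $v_j\to v_\infty$ on $[1,T+2]$, with $u_\infty(1)=v_\infty(1)$. By \eqref{eq:gb}, we may assume that $g_j\rightharpoonup g_\infty$ and $a_jg_j\rightharpoonup m_\infty$ in $L^2$ with the weight $e^{-|x|/2}$ on bounded time intervals. In the rescaled variables the mollifier is $\rho_{\ell/R_j}$, and $0<\bar m_j\le C\bar g_j$. Hence also $\bar g_j\rightharpoonup g_\infty$ and $\bar m_j\rightharpoonup m_\infty$. In particular,
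\begin{equation}\label{eq:limadj}
0\le C^{-1}g_\infty\le m_\infty\le Cg_\infty,\qquad \partial_tm_\infty+\Delta g_\infty=0.
\end{equation}
Let $\chi$ increase from $0$ to $1$ within $[1,T+2]$. By \eqref{eq:mass},
\begin{align}
N(R_j)M(u)&=\iint g_j\big(\ve_j^2(2\chi'\partial_tu_j+\chi''u_j)+a_j\chi'u_j\big)\to\iint\chi'm_\infty u_\infty,\label{eq:Ml}\\
N(R_j)\mu(v)&=\iint\chi'\bar m_jv_j\to\iint\chi'm_\infty v_\infty.\label{eq:mul}
\end{align}

\emph{Step 1: $g_\infty>0$ almost everywhere in $(1,T)\times\R^n$.} Suppose that $g_\infty$ vanishes on a bounded subset $Z$ of positive measure. Consider the solutions of $L_{\ve_j}q_j=\mathbf 1_Z$ with zero data at $t=1$. By Proposition~\ref{prop:comp}, a subsequence converges to a solution of $aq_t-\Delta q=\mathbf 1_Z$. The limit $q$ is non-negative and is not identically zero before time $T$, so it is positive for $t>T$.

Let $\chi'$ be supported in $[T+1,T+2]$. The normalized mass of $q_j$ is $\iint_Zg_j$, which tends to zero. Formula \eqref{eq:Ml} for $q_j$ gives $\iint\chi'm_\infty q=0$, so $\chi'm_\infty=0$. Now apply \eqref{eq:Ml} to the solutions $U_{z_j}/N(R_j)$. The left-hand side equals $1$, a contradiction.

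\emph{Step 2: $u_\infty=v_\infty$ on $[1,T]$.} Let $\phi\in C_c^\infty((1,T)\times\R^n)$. By \eqref{eq:g} we have $\iint g_jL_{\ve_j}(\phi u_j)=0$, that is,
\[
\iint g_j\big(\ve_j^2(2\phi_t\partial_tu_j+\phi_{tt}u_j)+a_j\phi_tu_j-2\nabla\phi\cdot\nabla u_j-u_j\Delta\phi\big)=0.
\]
Since $u_j$ and $\nabla u_j$ converge strongly, the function $h=u_\infty$ satisfies
\begin{equation}\label{eq:weak}
\iint\Big(m_\infty\phi_th-g_\infty(2\nabla\phi\cdot\nabla h+h\Delta\phi)\Big)=0.
\end{equation}
Next, test $\partial_t\bar m_j+\Delta\bar g_j=0$ with $\phi v_j$, and use $\bar m_j\partial_tv_j=\bar g_j\Delta v_j$. In the limit we get \eqref{eq:weak} for $h=v_\infty$.

For both choices of $h$ we have $h_t,\nabla^2h\in L^2$, so the equation in \eqref{eq:limadj} can be tested with $\phi h$. Subtracting \eqref{eq:weak} yields $m_\infty h_t=g_\infty\Delta h$. By Step 1, both limits solve the parabolic equation with the coefficient $m_\infty/g_\infty\in[C^{-1},C]$. By uniqueness they coincide.

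The assertion now follows from Proposition~\ref{prop:comp}(i), and from \eqref{eq:Ml} and \eqref{eq:mul} with $\chi'$ supported in $[1,T]$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:unif}--\ref{thm:exp}}

\begin{proof}[Proof of Theorem \ref{thm:unif}]
The energies of both equations are non-increasing, so it suffices to consider large $t$. Write $t=3R^2$, and rescale so that the initial and final times become $1$ and $4$. For rescaled data $F=(f,f')$ put
\[
\cD F=\big(\nabla(u^R-v^R),\ve\partial_tu^R\big)(4).
\]
We must prove that $\|\cD F\|_2\le o(1)\|(\nabla f,f')\|_2$.

Let $\chi_i=\chi_0(\cdot-i)$, $i\in\mathbb Z^n$, be a smooth, compactly supported partition of unity. Proposition~\ref{prop:cons} with $k=1$, at the base point corresponding to $i$, gives
\[
\|e^{|x-i|/2}\cD(\chi_iG)\|_2\le o(1)\|\chi_iG\|_{H^1\times L^2},
\]
uniformly in $i$, $G$ and $s$. Let $c_j$ be the mean of $f$ on the unit cube $Q_j$ centred at $j\in\mathbb Z^n$. Constants solve both equations. By Lemma~\ref{lem:en} with the weight $\omega^{-1}$, we therefore have $\cD F=\sum_i\cD\big(\chi_i(f-c_j,f')\big)$. Poincar\'e's inequality gives
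\[
\|\cD F\|_{L^2(Q_j)}\le o(1)\sum_{d\in\mathbb Z^n}e^{-|d|/2}\langle d\rangle^{1+n/2}\|(\nabla f,f')\|_{L^2(j+B_{C\langle d\rangle})}.
\]
For fixed $d$, these balls have overlap $O(\langle d\rangle^n)$. Taking the $\ell^2$-norm in $j$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We use the base point $0$. Since $M(U)=1$, the functional $M$ is not zero on compactly supported data.

Let $u$ and $v$ be the solutions with $[u]_R=[v]_R=p_i$, $i=1,2$. By \eqref{eq:Mcomp} and \eqref{eq:N}, $N(R)M(u)\asymp1$. By Proposition~\ref{prop:cons}, $N(R)\int\bar m(R^2,x)p_i(x/R)\,dx\asymp1$ for large $R$. Hence
\begin{equation}\label{eq:V}
V(R^2)\asymp1/N(R).
\end{equation}

Now let $u,v$ be as in the theorem. Put $\mu=\mu(v)$ and $Y(R)=\|[v]_R-\mu[U]_R\|/N(R)$. Let $\tilde u$ be the solution of (DWE) with $[\tilde u]_R=[v]_R$. For fixed $k$, Proposition~\ref{prop:cons} gives
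\[
\frac{\|[\tilde u]_{2^kR}-[v]_{2^kR}\|}{N(2^kR)}+|M(\tilde u)-\mu|\le o(1)\,(Y(R)+|\mu|).
\]
Together with \eqref{eq:sep} for $\tilde u-\mu U$, this yields
\[
Y(2^kR)\le C4^{-k\gamma}Y(R)+o(1)\,(Y(R)+|\mu|).
\]
Choose $k$ with $C4^{-k\gamma}\le\frac12$. Since $Y$ is locally bounded, it follows that $Y(R)\to0$.

Also $\|[u-\mu U]_R\|=O(R^{-2\gamma}N(R))$ by \eqref{eq:sep}, because $M(u)=\mu$. Thus $\|[u]_R-[v]_R\|=o(N(R))$. With $R=\sqrt t$, all assertions now follow from \eqref{eq:N} and \eqref{eq:V}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exp}]
(i) Here $\kappa=\lambda$. Let $2^k$ be a power of $K$. Proposition~\ref{prop:par} and $C_*\delta\le\frac1{10}$ show that
\begin{equation}\label{eq:norm}
\|S_k^aF\|\asymp\|S_k^a\|\,\|F\|,\qquad F\in\cC,
\end{equation}
with constants independent of $k$ and $a$.

The self-similar solutions of \eqref{eq:bar} are, respectively, a supersolution and a subsolution of $av_t=\Delta v$ whenever $\lambda\le a\le\Lambda$. Since $p_1\le C\Phi_-$, we get $S_kp_1\le C4^{-k\alpha_-}\Phi_-$ and $S_k\Phi_+\ge4^{-k\alpha_+}\Phi_+$. As $S_kp_1\in\cP$, these bounds and \eqref{eq:norm} give
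\[
c\,4^{-k\alpha_+}\le\|S_k^a\|\le C4^{-k\alpha_-}.
\]
For $R=K^jR_0$ we have $[U]_R\in\cC$. By Corollary~\ref{cor:close} and \eqref{eq:norm}, for $j$ large in terms of $k$,
\begin{equation}\label{eq:ratio}
N(2^kR)/N(R)\asymp\|S_k^a\|
\end{equation}
for some $a$, again with constants independent of $k$. Take $k$ so large that all these constants lie between $4^{-k\epsilon/2}$ and $4^{k\epsilon/2}$. Iterating \eqref{eq:ratio} and using \eqref{eq:V} proves (i).

(ii) The function $t^{-\alpha_\pm}\Phi_\pm(x/\sqrt t)$ solves $b_\pm v_t=\Delta v$. Here $b_\pm\in\{\lambda,\Lambda\}$ is the function of $x/\sqrt t$ determined by the sign of $\Delta\Phi_\pm$; we put $b_\pm=\Lambda$ for $t\le0$. For $a=b_\pm$ we have $S_k\Phi_\pm=4^{-k\alpha_\pm}\Phi_\pm$. The argument above then gives $\|S_k^a\|\asymp4^{-k\alpha_\pm}$. Since $b_\pm^R=b_\pm$, we may take $a=b_\pm$ in \eqref{eq:ratio}. Hence $V(t)=t^{\alpha_\pm+o(1)}$, and Theorem~\ref{thm:main}(i) applies.

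(iii) We first check that $\limsup\alpha_-\le(n-2)_+/2$ as $\Lambda/\lambda\to\infty$. By scaling, let $\Lambda=1$. Let $a(y)=1$ for $|y|<r_0$ and $a(y)=\lambda$ otherwise, and put $\varpi(y)=\exp(\frac12\int_0^{|y|}a(r)r\,dr)$. The function $t^{-\alpha}\Phi(x/\sqrt t)$ solves $a(x/\sqrt t)v_t=\Delta v$ exactly when
\[
-\dv(\varpi\nabla\Phi)=\alpha a\varpi\Phi.
\]
Take for $\Phi$ the first Dirichlet eigenfunction on a large ball, and compare with the supersolution $t^{-\alpha_-}\Phi_-(x/\sqrt t)$. This gives $\alpha_-\le\int\varpi|\nabla\phi|^2/\int a\varpi\phi^2$ for all non-zero $\phi\in C_c^\infty$. Let $\lambda\to0$, and then minimize over those $\phi$ that equal $1$ on $B_{r_0}$. We obtain
\[
\limsup_{\lambda\to0}\alpha_-\le(n-2)_+\,r_0^{n-2}e^{r_0^2/4}\Big/\int_0^{r_0}e^{r^2/4}r^{n-1}\,dr.
\]
The right-hand side tends to $(n-2)_+/2$ as $r_0\to\infty$.

So $\alpha_-<n/4$ if $n\le3$ and $\Lambda/\lambda$ is large. Fix a large $k$. By \eqref{eq:approx}, there is a smooth $a_0$ with values in $[\lambda,\Lambda]$, constant outside a ball, such that $a=a_0(x/\sqrt t)$ satisfies $\|S_k^a\|\ge\frac124^{-k\alpha_-}$. Put $b=a_0(x/\langle t\rangle^{1/2})$. Then $b^R\to a$ for $t>0$. If $k$ was chosen large enough, \eqref{eq:ratio} gives $V(t)\lesssim t^{n/4-c}$ for some $c>0$. Theorem~\ref{thm:main}(i) completes the proof.
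\end{proof}

\section{Proofs of the results on admissible damping coefficients}\label{sec:last}

\begin{proof}[Proof of Proposition \ref{prop:gcc}]
The implication (b)$\Rightarrow$(c) is Theorem~\ref{thm:unif}.

(a)$\Rightarrow$(b). Let $c_0$ be the infimum in (AGCC), and let $\delta_0=c_0/(8\tau)$. By uniform continuity there are $r\in(0,\tau/2)$ and a smooth function $0\le q\le1$, with all derivatives bounded, such that $q=1$ on $\{b\ge4\delta_0\}$ and $b\ge\delta_0$ on the $r$-neighbourhood of the support of $q$. Then $q^2$ also satisfies (AGCC).

For a free wave $w$ on $I=[s,s+\tau]$ put $W=(w(s),\langle D\rangle^{-1}w_t(s))$. By the Fourier transform, $\|w\|_{L^2(I\times\R^n)}\asymp\|W\|_2$. We start from the usual high-frequency estimate, which is uniform in $s$:
\begin{equation}\label{eq:hf}
\|W\|_2^2\le C\|qw\|^2_{L^2(I\times\R^n)}+C\|\langle D\rangle^{-1/2}W\|_2^2.
\end{equation}
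Indeed, up to bounded frequencies, $w(s+t)=e^{itD}w_++e^{-itD}w_-$. By Egorov's theorem, the operators $\int_0^\tau e^{\mp itD}q^2e^{\pm itD}\,dt$ have as principal symbols the integrals of $q^2$ along rays. So G\aa rding's inequality applies to them. The cross terms have order $-1$, by one integration by parts in $t$.

Suppose that \eqref{eq:obs} fails for every $C_0$. Then there are intervals $I_j$ and free waves with $\|W_j\|_2=1$ and $\|\sqrt b\,w_j\|_{L^2(I_j\times\R^n)}\to0$. If $\nu$ is a finite measure supported in $B_r$, then $q\cdot(\nu*w_j)\to0$ in $L^2$. Apply \eqref{eq:hf} to $\nu*w_j$, and absorb the frequencies $|\xi|>\Xi$ in the last term, where $\Xi$ is a large constant. We obtain
\[
\limsup_j\|\hat\nu(D)W_j\|_2\le C\sup_{|\xi|\le\Xi}|\hat\nu(\xi)|.
\]
Take $\hat\nu(\xi)=(1-\hat\varphi(\xi/k))^k$, where $\varphi$ is an even probability density supported in $B_r$. Then $\nu$ is supported in $B_r$. Moreover, $|\hat\nu|\le(C/k)^{2k}$ for $|\xi|\le\Xi$, and $|\hat\nu|\ge c^k$ for $|\xi|\ge k$. Let $w_j^k$ be the part of $w_j$ with frequencies $|\xi|\le k$. For large $k$ it follows that, with norms in $L^2(I_j\times\R^n)$,
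\[
\liminf_j\|w_j^k\|_{L^2}\ge c,\qquad \limsup_j\|\sqrt b\,w_j^k\|_{L^2}\le(C/k)^{2k}.
\]

The function $w_j^k$ is entire in $(t,x)$, and its $L^2$-norm on a complex neighbourhood of $I_j\times\R^n$ of fixed width is at most $e^{Ck}$. By (AGCC), within a bounded distance of each cell $I_j\times(i+[0,1]^n)$ there is a ball of radius $r/2$, contained in $I_j\times\R^n$, on which $b\ge\delta_0$. Apply the three-ball inequality for holomorphic functions to each cell, and sum by H\"older's inequality. For some $\theta\in(0,1)$ independent of $j$ and $k$, this gives
\[
\|w_j^k\|_{L^2}\le e^{Ck}\|\sqrt b\,w_j^k\|_{L^2}^\theta.
\]
Thus $c\le e^{Ck}(C/k)^{2k\theta}$, which is false for large $k$.

(c)$\Rightarrow$(a). Suppose that (AGCC) fails, and let $t,\epsilon>0$. By uniform continuity, $b\le\epsilon$ on a tube around some ray of duration $t$. Geometric optics gives a free wave $w$ with $\|\nabla w\|_2^2+\|w_t\|_2^2=1$ whose energy outside the tube is arbitrarily small, and for which $\|w_t\|_2^2$ is arbitrarily close to $\frac12$. Let $u$ solve (DWE) with the same data. Then $L(u-w)=-bw_t$, so the energy norm of $u-w$ is at most $2\epsilon t$. Letting $\epsilon\to0$ in \eqref{eq:unif} gives $\eta(t)\ge\frac12$ for every $t$. So (c) fails.
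\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ex}]
Let $g_0$ be the function in the statement, and put $m_0=bg_0-\partial_tg_0$. Then $m_0=b(x)$ in (i) and $m_0=1$ in (ii). In both cases $\int_{B_R}m_0\gtrsim R^n$ for large $R$. The quantity $M_0(u)=\int(g_0u_t+m_0u)\,dx$ is conserved, $M_0(u_f)=\iint g_0f$, and $|M_0(u)|\lesssim R^n\|[u]_R\|$.

Let $v\ge0$ solve (PE) with compactly supported data and $\mu(v)=1$. The proof of Theorem~\ref{thm:main} shows that $\|[U]_R-[v]_R\|=o(N(R))$. By \eqref{eq:N}, $v^R(1)$ has size $N(R)$ both in $L^2$ and in $X$, so a fixed part of its $L^2$-norm lies in a fixed ball. Using this at the scale $R/2$ and applying Harnack's inequality, we get $v^R(1)\gtrsim N(R)$ on $B_1$. Therefore
\[
M_0(U)=\int m_0\,v(R^2)\,dx+o(R^nN(R))\asymp R^nN(R).
\]
Hence $M_0(U)>0$ and $N(R)\asymp R^{-n}$, which gives $V(t)\asymp t^{n/2}$. By \eqref{eq:sep}, $M_0(u-M(u)U)=O(R^{-2\gamma})$ for all large $R$, so this constant is zero. Thus $M_0=M_0(U)M$, and $g_0=M_0(U)g$.
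\end{proof}

\end{document}
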